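\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Quasi-linear Stochastic Heat Equations with bounded Drift -- the exact Malliavin regularity of the Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stochastic heat equation on an interval, with additive space-time white noise and a bounded measurable drift $b$. The solution was known to have directional Malliavin derivatives of first order. We prove that it is three times Malliavin differentiable, with moments of all orders, and that three is optimal. More precisely, the solution at a given point lies in $\D^{3+\alpha,p}$ for all $p<\infty$ if and only if $e^{-\varepsilon y^2}b(y)$ lies in the Sobolev space $H^\alpha(\R)$ for all $\varepsilon>0$.
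\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{SPDE}
\frac{\partial}{\partial t}u(t,x)=\frac{\partial^2}{\partial x^2}u(t,x)+b(u(t,x))+\frac{\partial^2}{\partial t\partial x}W(t,x)
\end{equation}
on $(0,T]\times(0,1)$, with Neumann boundary conditions and a deterministic initial value $u_0\in C([0,1])$. The noise is white in space and time, and $b:\R\to\R$ is bounded and measurable.

Gy\"ongy and Pardoux \cite{GP} proved that (\ref{SPDE}) has a unique strong solution. Nilssen \cite{Nilssen} proved that $u(t,x)$ has a square integrable Malliavin derivative in each fixed direction, and left open whether $u(t,x)\in\D^{1,2}$. Later work has given flows and path-by-path uniqueness \cite{BM}, and well-posedness for distributional drifts \cite{ABLM,DHL}. First Malliavin derivatives are known for SDEs \cite{MMNPZ} and hyperbolic equations \cite{BMP} with irregular drift. For (\ref{SPDE}) a first derivative is within reach of the methods of \cite{Nilssen,BM}, see (\ref{Gamma}) below. We know of no earlier result that gives a second one.

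We determine the Malliavin regularity of $u(t,x)$, $t>0$, for every bounded drift.

\begin{itemize}
\item The solution always belongs to $\D^{3,p}$ for all $p<\infty$. The bound on its norm involves $b$ only through $\|b\|_\infty$.

\item For $\alpha\ge0$, it belongs to $\D^{3+\alpha,p}$ for all $p<\infty$ if and only if $e^{-\varepsilon y^2}b\in H^\alpha(\R)$ for all $\varepsilon>0$. So the solution has exactly three more derivatives than the drift.

\item There are continuous bounded drifts for which $u(t,x)$ lies in no $\D^{s,p}$ with $s>3$. For $b=\operatorname{sign}$ we have $u(t,x)\in\D^{s,2}$ if and only if $s<7/2$.
\end{itemize}

Unbounded and distributional drifts are not treated here.

Here is the idea of the proof. Let $V$ be the solution without drift. The field $e^{i\lambda V}$ decorrelates over space-time boxes of volume $\lambda^{-6}$, so its space-time integral has size $\lambda^{-3}$. This is the origin of the three derivatives. An integral in time alone has size $\lambda^{-2}$. The same effect governs the Malliavin smoothness of local times of Gaussian fields \cite{CWX}.

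For the nonlinear equation such integrals are weighted by the fundamental solution of the linearized equation, which depends on the noise in a rough and anticipating way. As in \cite{Nilssen}, we use Girsanov's theorem and the Feynman--Kac formula to write this weight through integrals of $b'(V)$ along paths. The new step is to remove from these integrals a small ball around each point where an oscillating factor is evaluated. A ball of parabolic radius $\rho$ contributes only $\rho^{3/2}$, and once it is removed we can integrate by parts inside it at no cost. At $\rho=\lambda^{-2}$ the contribution is again $\lambda^{-3}$. We then add the frequencies of $b$ one dyadic block at a time, in the spirit of Bona and Smith \cite{BS}. For the converse we recover $b$ from the response of $u(t,x)$ to the noise in small boxes.

Section \ref{Malliavin} recalls the Malliavin spaces and Section \ref{Framework} fixes the setting. Section \ref{Driftless} contains the estimates for $V$. The upper bounds are proved in Section \ref{Free} and the lower bounds in Section \ref{Lower}. The main result is Theorem \ref{Main} in Section \ref{MainSection}. A deterministic integral estimate is proved in the Appendix.

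\section{Basic concepts of Malliavin Calculus}\label{Malliavin}

Let $\cO=[0,T]\times[0,1]$ and $\cH=L^2(\cO)$. Let $W$ be an isonormal Gaussian process on $\cH$ which generates the probability space. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, also for Hilbert space valued variables. The Malliavin derivative is $D$, and $D_hF=\langle DF,h\rangle$.

Let $\cN$ be the operator that multiplies the $n$-th Wiener chaos by $n$. For $s\ge0$ and $1<p<\infty$, the space $\D^{s,p}$ has the norm
$$\|F\|_{s,p}=\|(1+\cN)^{s/2}F\|_p\asymp\|F\|_p+\|\cN^{s/2}F\|_p .$$
We use the following classical facts, see \cite[Section 1.5]{Nualart} and \cite[Chapters III and IV]{Stein}.
\begin{itemize}
\item For an integer $k$, $\|F\|_{k,p}\asymp\|F\|_p+\|D^kF\|_p$ (Meyer's inequalities).
\item The spaces $\D^{s,p}$ form a complex interpolation scale in $(s,1/p)$, since $1+\cN$ has bounded imaginary powers.
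\item For $r\geq 0$ the operators $(t\cN)^re^{-t\cN}$ are bounded on $L^p$, uniformly in $t>0$. If $EF=0$ and $k\ge1$ is an integer, then
\begin{equation}\label{LPS}
\|F\|_p\le C\Big\|\Big(\int_0^\infty|(t\cN)^ke^{-t\cN}F|^2\frac{dt}t\Big)^{1/2}\Big\|_p .
\end{equation}
\end{itemize}
They give the following standard criterion.

\begin{lemma}\label{Sum}
Let $p\ge2$ and $0<s<k$, with $k$ an integer. Suppose that
$$\|F_j\|_p+2^{-jk}\|F_j\|_{k,p}\le2^{-js}a_j,\qquad j\ge0,$$
where $a\in\ell^2$. Then $\sum_jF_j$ converges in $\D^{s,p}$, and its partial sums have norm at most $C\|a\|_{\ell^2}$. For $0\le r<s$ we have $\|\sum_{j>N}F_j\|_{r,p}\le C2^{N(r-s)}\|a\|_{\ell^2}$.
\end{lemma}

\begin{proof}
The two bounds on $F_j$ give
$$\|(t\cN)^ke^{-t\cN}\cN^{s/2}F_j\|_p\le Ca_j\min\{(4^jt)^{-s/2},(4^jt)^{(k-s)/2}\}.$$
Apply (\ref{LPS}) to a finite sum of the $\cN^{s/2}F_j$. Since $p\ge2$, Minkowski's inequality moves the $L^p$ norm inside the integral. Schur's test bounds the result by $C(\sum a_j^2)^{1/2}$, summed over the same indices. This proves the first claim. The second follows from the interpolated bound $\|F_j\|_{r,p}\le C2^{j(r-s)}a_j$.
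\end{proof}

\section{Framework and solutions}\label{Framework}

Points of $\cO$ are written $z=(t,x)$, $z_i=(t_i,x_i)$, and
$$d(z,z')=\max\{|t-t'|^{1/2},|x-x'|\}.$$
Let $(\cF_t)$ be the filtration of $W$ and $G_t(x,y)$ the Neumann heat kernel. Put $G(z,z')=G_{t-t'}(x,x')$ for $t>t'$, and $G(z,z')=0$ otherwise. The kernel $G_t$ is symmetric, smooth and positive, and has integral one. For $t\le T$,
\begin{equation}\label{kernel}
G_t(x,y)\le Ct^{-1/2},\qquad \int_0^1G_t(x,y)^2dy\asymp t^{-1/2}.
\end{equation}
We also use the standard increment bounds
\begin{equation}\label{increments}
\int_\cO\big(|G(z,w)-G(z',w)|^q+|G(w,z)-G(w,z')|^q\big)dw\le Cd(z,z'),\quad q=1,2.
\end{equation}

Let $\bar u(z)=\int_0^1G_t(x,y)u_0(y)dy$ and $V(z)=\bar u(z)+W(G(z,\cdot))$. By (\ref{kernel}), the conditional variance of $V(t,x)$ given $\cF_s$ is comparable to $(t-s)^{1/2}$. The solution of (\ref{SPDE}) is the unique continuous adapted field with
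$$u(z)=V(z)+\int_\cO G(z,w)b(u(w))dw .$$
Put
$$Z_t=\exp\Big\{\int_0^t\!\int_0^1b(V)\,dW-\frac12\int_0^t\!\int_0^1b(V)^2dz\Big\}.$$
By Girsanov's theorem, $(u,W)$ has the same law as $(V,W-b(V)dz)$ has under $Z_T\,dP$. All moments of $Z_T^{\pm1}$ are bounded in terms of $\|b\|_\infty$ and $T$. Hence, for any functional $\Phi$,
\begin{equation}\label{Girsanov}
\|\Phi(u)\|_p\le C\|\Phi(V)\|_{2p}.
\end{equation}

We next introduce notation for functions on $\R$. Fix a smooth even $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$, and put $\chi_a=\chi(\cdot-a)$. For $j\geq0$ let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\cdot)$. Put $S_{-1}=0$ and $\Delta_j=S_j-S_{j-1}$. Let $\Pi_\sigma$ be convolution with the centered Gaussian density of variance $\sigma$, and let
$$\|f\|_{(\varepsilon)}^2=\int_\R|f(y)|^2e^{-\varepsilon y^2}dy .$$

We call a function $K\ge0$ \emph{moderate} if $K(a)\le C_\varepsilon e^{\varepsilon a^2}$ for every $\varepsilon>0$. The letter $K$ denotes a moderate function that may change from line to line. For $\alpha\ge0$ define
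$$\HH^\alpha=\{b\in L^\infty(\R):\ e^{-\varepsilon y^2}b\in H^\alpha(\R)\text{ for every }\varepsilon>0\}.$$
By a partition of unity, a bounded $b$ lies in $\HH^\alpha$ if and only if $a\mapsto\|\chi_ab\|_{H^\alpha}$ is moderate. Note that $\HH^0=L^\infty(\R)$.

\begin{lemma}\label{Blocks}
Let $b\in\HH^\alpha$, $\varepsilon>0$ and $\phi\in C_c^\infty(\R\setminus\{0\})$. Let $T_j$ be the multiplier with symbol $\phi(2^{-j}\cdot)$. Then
$$\sum_{j\ge1}4^{j\alpha}\|T_jb\|_{(\varepsilon)}^2<\infty,\qquad|T_jb(y)|\le K(y)2^{j(1/2-\alpha)} .$$
For $\alpha=0$ the sum is at most $C\|b\|_\infty^2$.
\end{lemma}

\begin{proof}
On $[a-\frac12,a+\frac12]$ we have $|T_jb-T_j(\chi_ab)|\le C_n2^{-jn}\|b\|_\infty$ for every $n$. Apply Plancherel's theorem to $\chi_ab$ and sum over $a\in\mathbb Z$ to get the first claim. Bernstein's inequality gives the second.
\end{proof}

\section{Estimates for the driftless equation}\label{Driftless}

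In this section $b$ is smooth with bounded derivatives, but the constants depend on $b$ only through $\|b\|_\infty$. Given finitely many deterministic continuous paths $\gamma_l:J_l\to[0,1]$ on intervals $J_l\subset[0,T]$, put
$$I(A)=\sum_l\int_{J_l}1_A(s,\gamma_l(s))\,b'(V(s,\gamma_l(s)))\,ds$$
for Borel sets $A\subset\cO$. We call $\cE=e^{I(\cO)}$ a \emph{weight}. Constants may depend on the number of paths, but not on the paths.

The first lemma is an estimate of the type introduced by Davie \cite{Davie}. Unconditional versions for $V$ are in \cite{Nilssen,BM}, and martingale proofs of such bounds are well known, see \cite{CG}. We need a version that survives conditioning.

\begin{lemma}\label{Path}
Let $\mathcal G=\sigma(W(h_1),\dots,W(h_n))$, and let $A\subset J\times[0,1]$ for an interval $J$. For $q\ge1$, almost surely,
$$E[|I(A)|^q\,|\,\mathcal G]^{1/q}\le C\sqrt q\,|J|^{3/4},\qquad E[|e^{\pm I(A)}-1|^q\,|\,\mathcal G]^{1/q}\le C_q|J|^{3/4}.$$
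The constants depend on $n$, but not on the $h_i$ or on the mean of $V$.
\end{lemma}

\begin{proof}
The second bound follows from the first by expanding the exponential. It suffices to treat one path $\gamma$. Let $J=[t_-,t_+]$, let $A'\subset J$ be the set of times at which the path is in $A$, and put $g_s=G((s,\gamma(s)),\cdot)1_{J\times[0,1]}$. For bounded Borel $\varphi$ define
$$Y(\varphi)=\int_{A'}b'(W(g_s)+\varphi(s))\,ds .$$

We have $\|\Pi_\sigma b^{(k)}\|_\infty\le C\sigma^{-k/2}$. Hence
$$|EY(\varphi)|\le C\int_J(s-t_-)^{-1/4}ds\le C|J|^{3/4}.$$
The Clark--Ocone integrand of $Y(\varphi)$ at time $r\in J$ is
$$\int_{A'\cap(r,t_+]}E[b''(W(g_s)+\varphi(s))\,|\,\cF_r]\,g_s(r,\cdot)\,ds .$$
Its norm in $L^2(0,1)$ is at most $C\int_r^{t_+}(s-r)^{-1/2}(s-r)^{-1/4}ds\le C|J|^{1/4}$. So the quadratic variation is at most $C|J|^{3/2}$, and $\|Y(\varphi)\|_q\le C\sqrt q|J|^{3/4}$. The $\frac12$-H\"older seminorm of $\Pi_\sigma b^{(k)}$ is at most $C\sigma^{-k/2-1/4}$, so the same computation gives
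$$\|Y(\varphi)-Y(\tilde\varphi)\|_q\le C\sqrt q\,|J|^{5/8}\|\varphi-\tilde\varphi\|_\infty^{1/2}.$$

Choose orthonormal $e_1,\dots,e_n\in L^2(J\times[0,1])$ whose span contains the restrictions of the $h_i$. Put $\eta_i=W(e_i)$ and $\varphi_i(s)=\langle g_s,e_i\rangle$. Then $|\varphi_i|\le C|J|^{1/4}$. For $q\ge4n$, Kolmogorov's chaining argument gives
$$\Big\|\sup_{y\in[-1,1]^n}\Big|Y\Big(\varphi-\sum_iy_i\varphi_i\Big)\Big|\Big\|_q\le C\sqrt q\,|J|^{3/4},$$
uniformly in $\varphi$. The variable $Y(\varphi-\sum\eta_i\varphi_i)$ is independent of $\eta$. It is dominated by the supremum on the event $\eta\in[-1,1]^n$, which has probability at least $2^{-n}$. So it satisfies the same bound with a larger $C$.

Finally, condition on $\eta$ and on the noise outside $J\times[0,1]$. This $\sigma$-field contains $\mathcal G$. The conditional law of $I(A)$ is the law of $Y(\varphi-\sum\eta_i\varphi_i)$ for some fixed $\varphi$, and the claim follows.
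\end{proof}

Fix integers $n\ge p\ge2$ and a number $\lambda\ge1$. Put
$$\ell=\lambda^{-2},\qquad L=4p,\qquad\omega(r)=\min\{1,\ell/r\}^L,\qquad\widehat V=2V-\bar u .$$
For distinct points $z_1,\dots,z_n$ with positive times let
$$r_i=\min\Big\{1,\sqrt{t_i},\min_{l\ne i}d(z_i,z_l)\Big\},\qquad
\varpi(z_1,\dots,z_n)=\prod_{i\le p}\big(\omega(r_i)+\ell^{3/2}\big)\prod_{i>p}r_i^{-1/2}.$$
The next lemma is the central estimate of the paper.

\begin{lemma}\label{Decoupling}
Let $g,g_{p+1},\dots,g_n\in C_b^\infty(\R)$, with $|g_i|\le1$ for $i>p$. Put $f=\lambda^{-2L}g^{(2L)}$ and $f^*=|f|+|g|$. For every weight $\cE$,
$$\Big|E\Big[\cE\prod_{i\le p}f(V(z_i))\prod_{i>p}g_i'(V(z_i))\Big]\Big|\le C\varpi(z_1,\dots,z_n)\,E\prod_{i\le p}f^*(\widehat V(z_i)).$$
If $\lambda=1$, this holds for every $f\in C_b^\infty(\R)$ with $f^*=|f|$.
\end{lemma}

\begin{proof}
For $k\ge0$ let $B_{i,k}$ be the $d$-ball in $\cO$ with center $z_i$ and radius $2^{-k-2}r_i$. The balls $B_{i,0}$ are disjoint and do not meet $\{t=0\}$. Put $\Psi_{i,0}=1$ and
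$$\Psi_{i,k}=e^{I(B_{i,0}\setminus B_{i,k-1})}\big(e^{I(B_{i,k-1}\setminus B_{i,k})}-1\big),\qquad k\ge1 .$$
The series $\sum_k\Psi_{i,k}$ telescopes to $e^{I(B_{i,0})}$. It converges absolutely and uniformly because $b'$ is bounded. Thus $\cE$ is the sum over $k_1,\dots,k_n\ge0$ of the terms
$$\Psi=e^{I(\cO\setminus\bigcup_iB_{i,0})}\prod_i\Psi_{i,k_i}.$$
Fix one term and put $\rho_i=2^{-k_i-2}r_i$. Then $\Psi$ depends only on the values of $V$ outside the balls $B_{i,k_i}$.

Choose smooth functions $\psi_i$, supported in $B_{i,k_i}$ and satisfying the Neumann conditions, with $\psi_i(z_i)=1$ and $|\partial_t\psi_i|+|\partial_x^2\psi_i|\le C\rho_i^{-2}$. The functions $h_i=(\partial_t-\partial_x^2)\psi_i$ have disjoint supports, and
$$\|h_i\|_\cH\le C\rho_i^{-1/2},\qquad\langle G(z,\cdot),h_i\rangle=\psi_i(z).$$
So the variables $\zeta_i=W(h_i)/\|h_i\|_\cH$ are independent standard Gaussians, and
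$$V=V^\perp+\sum_i\zeta_i\psi_i/\|h_i\|_\cH$$
with $V^\perp$ independent of $\zeta$. The term $\Psi$ is a function of $V^\perp$, and $V(z_i)=V^\perp(z_i)+\zeta_i/\|h_i\|_\cH$.

We integrate by parts in $\zeta_i$. We do so once if $i>p$, $2L$ times if $i\le p$ and $\rho_i>\ell$, and not at all otherwise. Each integration gives a factor $\|h_i\|_\cH$ and raises the degree of a Hermite polynomial in $\zeta_i$. The contribution of $\Psi$ is therefore at most
$$C\prod_{i\le p}\omega(\rho_i)\prod_{i>p}\rho_i^{-1/2}\;E\Big[|\Psi|\,(1+|\zeta|)^{2Ln}\prod_{i\le p}f^*(V(z_i))\Big].$$

Let $\eta$ be an orthonormal basis of the span of the variables $\zeta_i$ and $V(z_i)-\bar u(z_i)$. It is a standard Gaussian vector of dimension at most $2n$, and $|\zeta|\le|\eta|$. Lemma \ref{Path} and H\"older's inequality give
$$E[|\Psi|\,|\,\eta]\le C\prod_{i:\,k_i\ge1}\rho_i^{3/2}.$$
The density of $\eta$, multiplied by $(1+|\cdot|)^{2Ln}$, is at most a constant times the density of $2\eta$. So the last expectation is at most
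$$C\prod_{i:\,k_i\ge1}\rho_i^{3/2}\;E\prod_{i\le p}f^*(\widehat V(z_i)).$$
It remains to sum over the $k_i$. We use $\sum_{k_i}\rho_i^{3/2}\omega(\rho_i)\le C\ell^{3/2}$ for $i\le p$, and $\sum_{k_i}\rho_i\le1\le r_i^{-1/2}$ for $i>p$.
\end{proof}

We shall integrate this bound over forests. Fix $z_0\in\cO$ and put
$$[\phi]^2=\int_\cO\kappa(z)\phi(z)^2dz,\qquad\kappa(z)=G(z_0,z)^2+t^{-1/2}G(z_0,z).$$

\begin{lemma}\label{Integral}
Let $\pi$ be the parent map of a forest on $\{1,\dots,n\}$, with $\pi(i)=0$ for the roots. Suppose the forest has $p$ trees, each containing one of the vertices $1,\dots,p$. For every Borel $\phi\ge0$,
$$\int_{\cO^n}\varpi(z_1,\dots,z_n)\prod_{i\le n}G(z_{\pi(i)},z_i)\prod_{i\le p}\phi(z_i)\,dz_1\cdots dz_n\le C\lambda^{-3p}[\phi]^p .$$
\end{lemma}

The proof is given in the Appendix.

\begin{lemma}\label{Occupation}
For every $p$ there is $\varepsilon>0$ such that $\|[f(\widehat V)]\|_p\le C\|f\|_{(\varepsilon)}$ for all Borel $f$, uniformly in $z_0$.
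\end{lemma}

\begin{proof}
Let $g(y)=f(y)^2e^{-\varepsilon y^2}$. By (\ref{kernel}),
$$E\Big[\int_{t>s}\kappa\,g(\widehat V)\,dz\,\Big|\,\cF_s\Big]\le C\|g\|_{L^1}\int_s^{t_0}\frac{(t_0-t)^{-1/2}+t^{-1/2}}{(t-s)^{1/4}}dt\le C\|g\|_{L^1}.$$
Ordering the times gives $E(\int\kappa\,g(\widehat V)dz)^q\le q!\,(C\|g\|_{L^1})^q$ for integers $q$. Also,
$$[f(\widehat V)]^2\le e^{\varepsilon\sup\widehat V^2}\int\kappa\,g(\widehat V)\,dz.$$
For small $\varepsilon$ we conclude by the Cauchy--Schwarz inequality and Fernique's theorem.
\end{proof}

\section{Derivative free estimates}\label{Free}

Assume first that $b\in C_b^\infty(\R)$. Then $u(z)$ is Malliavin smooth and $Du(z)=\Gamma(z,\cdot)$, where $\Gamma$ is the Neumann fundamental solution of $\partial_t-\partial_x^2-b'(u)$. By the Feynman--Kac formula,
\begin{equation}\label{FK}
\Gamma(z,z')=G(z,z')\int\exp\Big\{\int_{t'}^tb'(u(s,\gamma(s)))ds\Big\}\,\mathsf m_{z,z'}(d\gamma),
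\end{equation}
where $\mathsf m_{z,z'}$ is the law of a reflected Brownian bridge. By (\ref{Girsanov}), Lemma \ref{Path} and Jensen's inequality,
\begin{equation}\label{Gamma}
\|\Gamma(z,z')^{\pm1}\|_q\le C\,G(z,z')^{\pm1},\qquad t>t',
\end{equation}
where $C$ depends only on $q$, $T$ and $\|b\|_\infty$.

A \emph{tree integral} is an $\cH^{\otimes k}$-valued variable of the form
\begin{equation}\label{Tree}
X=\int_{\cO^n}\prod_{i=1}^n\Gamma(z_{\pi(i)},z_i)f_i(u(z_i))\ \bigotimes_{l=1}^k\Gamma(z_{i_l},\cdot)\ dz_1\cdots dz_n .
\end{equation}
Here $\pi$ is the parent map of a rooted tree on $\{1,\dots,n\}$, equal to $0$ at the root. The vertices $i_1,\dots,i_k$ need not be distinct, and $k=0$ is allowed.

For $k\ge2$ the chain rule gives
$$D^ku(z_0)=\int_\cO\Gamma(z_0,z)\sum_{\mathcal P}b^{(|\mathcal P|)}(u(z))\bigotimes_{A\in\mathcal P}D^{|A|}u(z)\,dz,$$
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$ with at least two blocks. By induction, and up to permutations of the tensor factors, $D^ku(z_0)$ is a finite sum of tree integrals with
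\begin{equation}\label{degrees}
f_i=b^{(k_i)},\qquad k_i\ge2,\qquad\sum_i(k_i-1)=k-1 .
\end{equation}

\begin{lemma}\label{TreeBound}
For every $p<\infty$ there are $L\in\mathbb N$ and $\varepsilon>0$ with the following property. Suppose that in (\ref{Tree}) one vertex $o$ carries $f=\lambda^{-2L}g^{(2L)}$, and every other vertex carries $f_i=g_i'$, where $g,g_i\in C_b^\infty(\R)$. Then
$$\|X\|_p\le C\lambda^{-3}\big(\|f\|_{(\varepsilon)}+\|g\|_{(\varepsilon)}\big)\prod_{i\ne o}\|g_i\|_\infty .$$
If $\lambda=1$, then $f\in C_b^\infty(\R)$ may be arbitrary and $g$ is omitted. The constant is independent of $z_0$, and depends on $b$ only through $\|b\|_\infty$.
\end{lemma}

\begin{proof}
By (\ref{Girsanov}) we may replace $u$ by $V$, also in $\Gamma$, and take $p$ even. We may assume $|g_i|\le1$. Write $\langle X,X\rangle^{p/2}$ as an integral over $p$ copies of the tree and over $kp/2$ further points $w$. Each point $w$ occurs in exactly two factors $\Gamma(z_i,w)\Gamma(z_{i'},w)$.

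By (\ref{FK}), the product of all the kernels $\Gamma$ is the product of the corresponding kernels $G$ times an average of weights. Number the vertices so that the copies of $o$ are $1,\dots,p$, and apply Lemma \ref{Decoupling} to each weight. The resulting bound depends neither on the paths nor on the points $w$. We integrate the latter using $\int G(z_i,w)G(z_{i'},w)dw\le C$.

Lemma \ref{Integral}, applied pathwise with $\phi=f^*(\widehat V)$, now gives $\|X\|_p\le C\lambda^{-3}\|[f^*(\widehat V)]\|_p$. Lemma \ref{Occupation} completes the proof.
\end{proof}

We return to irregular drifts. Let $u^N$ be the solution with drift $S_Nb$.

\begin{prop}\label{Sufficient}
Let $\alpha\ge0$, $b\in\HH^\alpha$ and $2\le p<\infty$. Then $u^N(z)\to u(z)$ in $\D^{3+\alpha,p}$. Uniformly in $N$ and $z$,
$$\|u^N(z)\|_{3+\alpha,p}\le C,\qquad\|u(z)-u^N(z)\|_{r,p}\le C2^{N(r-3-\alpha)}\quad(0\le r<3+\alpha).$$
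For $\alpha=0$ the constants depend on $b$ only through $\|b\|_\infty$.
\end{prop}

\begin{proof}
Fix $z_0$ and an integer $k>s:=3+\alpha$. All drifts below are bounded by $C\|b\|_\infty$. We apply Lemma \ref{TreeBound} with $\lambda=2^j$, where $f$ is either $\Delta_jb$ or $2^{-jn}\Delta_jS_Nb^{(n)}$ with $n\le k$. For $j\ge1$, both $f$ and $g$ have the form $T_jb$ of Lemma \ref{Blocks}. Only finitely many symbols $\phi$ occur, because $\Delta_jS_N$ equals $\Delta_j$ for $j<N$ and vanishes for $j>N+1$. Let $\beta_j$ be the largest of the corresponding norms $\|T_jb\|_{(\varepsilon)}$, and put $\beta_0=\|b\|_\infty$. Then $(2^{j\alpha}\beta_j)\in\ell^2$.

For $N\ge1$ and $\theta\in[0,1]$, let $u_\theta$ and $\Gamma_\theta$ correspond to the drift $S_{N-1}b+\theta\Delta_Nb$. Then
$$\partial_\theta u_\theta(z_0)=\int_\cO\Gamma_\theta(z_0,z)\,\Delta_Nb(u_\theta(z))\,dz$$
is a tree integral with one vertex. Hence
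\begin{equation}\label{low}
\|u^N(z_0)-u^{N-1}(z_0)\|_p\le C2^{-3N}\beta_N .
\end{equation}

Next let $B=S_Nb$, and consider one of the tree integrals in $D^ku^N(z_0)$. Telescoping gives the finite sum
$$\prod_iB^{(k_i)}(y_i)=\sum_{j\le N+1}\sum_o\Delta_jB^{(k_o)}(y_o)\prod_{i<o}S_{j-1}B^{(k_i)}(y_i)\prod_{i>o}S_jB^{(k_i)}(y_i).$$
For $i\ne o$ we take $g_i=S_{j-1}B^{(k_i-1)}$ or $g_i=S_jB^{(k_i-1)}$, so that $\|g_i\|_\infty\le C2^{j(k_i-1)}$. By (\ref{degrees}), $k_o+\sum_{i\ne o}(k_i-1)=k$. Lemma \ref{TreeBound} therefore gives
\begin{equation}\label{high}
\|u^N(z_0)\|_{k,p}\le C+C\sum_{j\le N+1}2^{j(k-3)}\beta_j .
\end{equation}
By (\ref{low}) and (\ref{high}), Lemma \ref{Sum} applies to $F_0=u^0(z_0)$ and $F_N=u^N(z_0)-u^{N-1}(z_0)$, with
$$a_N=C2^{-N(k-s)}+C\sum_{j\le N+1}2^{-(N-j)(k-s)}2^{j\alpha}\beta_j .$$
This sequence is in $\ell^2$ by Young's inequality.

It remains to identify the limit. Let $Z^N$ be the Girsanov density for $S_Nb$. For $h\in\cH$,
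$$E[u^N(z_0)e^{iW(h)}]=E\big[Z_T^NV(z_0)e^{iW(h)-i\langle S_Nb(V),h\rangle}\big].$$
Now $S_Nb\to b$ boundedly and almost everywhere, and $V(z)$ has a density for $t>0$. So the right side converges to $E[u(z_0)e^{iW(h)}]$, and the limit is $u(z_0)$.
\end{proof}

\section{Recovering the drift from the solution}\label{Lower}

We now bound the drift in terms of the solution at one point. The gain in one step is small, but the step can be repeated.

\begin{prop}\label{Necessary}
Let $\alpha>0$, $\alpha'=\max\{\alpha-\frac1{100},0\}$ and $b\in\HH^{\alpha'}$. Suppose that $t_0>0$, $p\ge2$ and $F=u(z_0)\in\D^{3+\alpha,p}$. Then
$$\|\chi_ab\|_{H^\alpha}\le K(a)+C_pe^{C_0a^2/p}\|F\|_{3+\alpha,p},\qquad a\in\R,$$
where $K$ is moderate and $C_0=4/t_0$.
\end{prop}

\begin{proof}
Constants $c,C$ are independent of $a$, and of the parameters $N$, $Q$ and $\varepsilon$ introduced below.

\medskip\noindent\emph{Step 1. Notation.}
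Put $t_1=t_0/4$, $h=t_1^{-1}1_{[0,t_1]\times[0,1]}$ and $\xi=t_1W(h)$. We regard random variables as functions of $\xi$ and of the independent remainder $W^\perp$ of the noise. Then $D_h=\partial_\xi$. For $t\ge t_1$ the variable $V(z)-\xi$ depends only on $W^\perp$.

Let $R=1+t_1\sup_j\|S_jb\|_\infty$. Let $\nu$ be the product of Lebesgue measure on $\{|\xi-a|\le6R\}$ and the law of $W^\perp$. Since $\nu$ has mass $12R$ and $d\nu/dP\le Ce^{C_0a^2}$,
\begin{equation}\label{transfer}
\|\Phi\|_{L^2(\nu)}\le Ce^{C_0a^2/q}\|\Phi\|_q,\qquad q\ge2 .
\end{equation}
Thus a bound valid in every $L^q(P)$ holds in $L^2(\nu)$ with a factor $K(a)$. Put $\tilde F=\chi(\frac{\xi-a}{3R})F$, regarded as a function of $\xi$ with values in $L^2(W^\perp)$. Using (\ref{transfer}) at integer orders and interpolating, we get
\begin{equation}\label{Ftilde}
\|\tilde F\|_{H^{3+\alpha}(\R;L^2)}\le C_pe^{C_0a^2/p}\|F\|_{3+\alpha,p}.
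\end{equation}

Let $m$ be the integer in $[\alpha-\frac12,\alpha+\frac12)$, and let $i\in\{m,m+1\}$. For large $N$ put
$$\lambda=2^N,\quad\ell=\lambda^{-2},\quad M=\lceil21N/20\rceil,\quad\mu=2^M,\quad B=S_Mb,\quad U=u^M .$$
Let $\Gamma$ be the kernel (\ref{FK}) for $B$ and $U$, and let $v=D_hU$. Since $m+2<3+\alpha'$, Proposition \ref{Sufficient} gives, for all $q$,
\begin{equation}\label{apriori}
\sup_z\|U(z)\|_{m+2,q}\le C_q,\qquad\|F-U(z_0)\|_{m+1,q}\le C_q\mu^{m-2-\alpha'} .
\end{equation}
Put $\Theta_i=\mu^{i+1/2-\alpha+1/100}$. The exponent is positive, so Lemma \ref{Blocks} gives
\begin{equation}\label{Bbound}
|B^{(n)}(y)|\le K(y)\,\mu^{(n-i)_+}\Theta_i,\qquad 0\le n\le i+2 .
\end{equation}
The same holds for $\chi_aB$, uniformly in $a$. As $U-V$ is bounded, moderate functions of $U(z)$ have bounded moments of all orders.

Errors will be measured by $\delta_N=K(a)\lambda^{-\alpha-1/20}$. From $i+\frac12-\alpha<2$ and $2+\alpha-m>\frac32$ we get
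\begin{equation}\label{errors}
K(a)\lambda^{3/20}\Theta_i\le\lambda^{i+1}\delta_N,\qquad K(a)\lambda^{2-m}\mu^{m-2-\alpha'}\le\delta_N .
\end{equation}

Consider the boxes $Q$ of a grid with time step $\ell^2$ and space step $\ell$ that lie in $\cO'=[\frac{t_0}2,\frac{3t_0}4]\times[\frac14,\frac34]$. Their number is comparable to $\ell^{-3}$. Let $z_Q$ be a corner of $Q$ at its initial time $t_Q$. Let $\psi_Q$ be the probability density on $Q$ obtained by rescaling a fixed smooth density with compact support in $(0,1)^2$. Put $h_Q=(\partial_t-\partial_x^2)\psi_Q$ and
$$(\cT\Phi)_Q=E[\Phi\,W(h_Q)\,|\,\cF_{t_Q}].$$
The operator $\cT$ acts only on the noise after time $t_1$. So it commutes with translations in $\xi$ and with multiplication by functions of $\xi$.

For a family $X=(X_Q)$, let $\tn X^2$ be the average over $Q$ of $\|X_Q\|_{L^2(\nu)}^2$. The spaces $W(h_Q)L^2(\cF_{t_Q})$ are mutually orthogonal, and $\|h_Q\|_\cH^2=c\ell^{-7}$. Bessel's inequality gives
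\begin{equation}\label{Bessel}
\tn{\cT\Phi}\le C\lambda^4\|\Phi\|_{L^2(\nu)} .
\end{equation}
We study $X^i=\partial_\xi^i\cT U(z_0)$. Since $\psi_Q$ vanishes at time zero and at $z_0$, we have $\int\Gamma(z_0,z)(h_Q-B'(U)\psi_Q)(z)dz=0$. Gaussian integration by parts then gives
\begin{equation}\label{Xformula}
X_Q^i=E\Big[\int\psi_Q(z)\,D_h^i\big(\Gamma(z_0,z)B'(U(z))\big)dz\,\Big|\,\cF_{t_Q}\Big].
\end{equation}

\medskip\noindent\emph{Step 2. The leading term of $X^i$.}
For $z$ in the support of $\psi_Q$, let $k_z$ be the restriction of $G(z,\cdot)$ to times after $t_Q$. Then $\sigma(z):=\|k_z\|_\cH^2\asymp\ell$. Put $g_i=(\chi_aB)^{(i+1)}$, $\bar\Gamma_Q=E[\Gamma(z_0,z_Q)|\cF_{t_Q}]$ and
$$Y(z)=\int_0^1G_{t-t_Q}(x,y)U(t_Q,y)dy,\qquad\Phi_Q^i(U)=\int\psi_Q(z)\,(\Pi_{\sigma(z)}g_i)(Y(z))\,dz .$$
We claim that
\begin{equation}\label{expansion}
\tn{X^i}\le K(a)\mu\Theta_i,\qquad\tn{\chi_a(U(z_Q))X_Q^i-\bar\Gamma_Q\,v(z_Q)^i\,\Phi_Q^i(U)}\le\lambda^{i+1}\delta_N .
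\end{equation}

We use the following truncation remark. Suppose all moments of a quantity are bounded by a fixed power of $\lambda$. Then multiplying it by a factor with bounded moments of all orders costs at most $\lambda^{1/10}$ in $L^2(\nu)$, up to an error $K(a)\lambda^{-n}$ with $n$ arbitrary. Indeed, the factor exceeds $\lambda^{1/10}$ with probability smaller than any power of $\lambda$.

Expand the derivative in (\ref{Xformula}). One term is $\Gamma(z_0,z)B^{(i+1)}(U(z))v(z)^i$. By (\ref{apriori}) and (\ref{Bbound}), every other term is $\Theta_iD_h^l\Gamma(z_0,z)$, with $l\le i$, times a factor with bounded moments. By (\ref{apriori}), the $\cH$-norm of $D_h^l\Gamma(z_0,\cdot)$ has bounded moments. Also, (\ref{Gamma})--(\ref{degrees}) give the crude bound $\|D_h^l\Gamma(z_0,z)\|_q\le C_q\mu^{2l}$ on $\cO'$. By the remark, these other terms contribute at most $K(a)\lambda^{1/10}\Theta_i$. This proves the first claim in (\ref{expansion}).

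In the remaining term we freeze the coefficients. Duhamel's formulas are
\begin{align*}
\Gamma(z_0,z)&=G(z_0,z)+\int\Gamma(z_0,w)B'(U(w))G(w,z)dw,\\
v(z)&=\int G(z,w)\big(h+B'(U)v\big)(w)dw .
\end{align*}
We use (\ref{increments}), (\ref{Gamma}), the bound $|B'|\le C\mu$, and the smoothness of $G(w,\cdot)$ on $\cO'$ when the time of $w$ is near $t_0$. For $z\in Q$ we get
$$\|\Gamma(z_0,z)-\Gamma(z_0,z_Q)\|_q+\|v(z)-v(z_Q)\|_q\le C_q\mu\ell .$$
Moreover $\|U(z)-U(z_Q)\|_q\le C_q\ell^{1/2}$ and $|U(z)-Y(z)-W(k_z)|\le C\ell^2$. Finally $|\chi_aB^{(i+1)}-g_i|\le K\Theta_i$. By (\ref{Bbound}), we may therefore replace
$$\chi_a(U(z_Q))\Gamma(z_0,z)B^{(i+1)}(U(z))v(z)^i\quad\text{by}\quad\Gamma(z_0,z_Q)\,v(z_Q)^i\,g_i(Y(z)+W(k_z)),$$
with an error $C_q\mu^2\ell\,\Theta_i\le C_q\lambda^{1/10}\Theta_i$ in $L^q$.

It remains to separate $\Gamma(z_0,z_Q)$ from $W(k_z)$. We have
$$D_{k_z}\Gamma(z_0,z_Q)=\int\Gamma(z_0,w)B''(U(w))\,D_{k_z}U(w)\,\Gamma(w,z_Q)\,dw .$$
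For $w=(s,y)$, (\ref{kernel}) and (\ref{Gamma}) give $\|D_{k_z}U(w)\|_q\le C_q\int_{t_Q}^t(s-r)^{-1/2}1_{r<s}\,dr$. The integral of this bound over $s$ is at most $C_q\ell^2$. Hence $\|D_{k_z}\Gamma(z_0,z_Q)\|_q\le C_q\mu^2\ell^2$.

By the Gaussian Poincar\'e inequality, averaging $\Gamma(z_0,z_Q)$ over the single variable $W(k_z)$ changes it by at most $C_q\mu^2\ell^{3/2}$ in $L^q$. This gives an error $C_q\mu^3\ell^{3/2}\Theta_i\le C_q\lambda^{3/20}\Theta_i$. After the averaging, the conditional expectation given $\cF_{t_Q}$ is exactly $\bar\Gamma_Qv(z_Q)^i(\Pi_{\sigma(z)}g_i)(Y(z))$. With (\ref{transfer}) and (\ref{errors}), this proves (\ref{expansion}).

\medskip\noindent\emph{Step 3. The size of the leading term.}
The constant in (\ref{Gamma}) does not depend on the initial condition. So the Markov property gives $c\le\bar\Gamma_Q\le C$. Fix $c_1>0$ with $\sigma(z)\ge2c_1\ell$, and put
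$$A_i=\|\Pi_{c_1\ell}\,g_i\|_{L^2(\R)},\qquad H_Q^i=\big\|\chi(\tfrac{\xi-a}R)\,v(z_Q)^i\,\Phi_Q^i(U)\big\|_{L^2(\nu)} .$$
We claim that
\begin{equation}\label{twosided}
H_Q^i\le CA_i,\qquad\lambda^{i+1}\|\Delta_N(\chi_aB)\|_{L^2}\le C(A_iH_Q^i)^{1/2}+\lambda^{i+1}\delta_N .
\end{equation}

Let $P^a$ be the measure under which $W-ah\,dz$ is white noise. On $\{|\xi-a|\le6R\}$ it is comparable to $\nu$, uniformly in $a$. Passing to $P^a$ changes only the mean of $V$. Hence Lemma \ref{Path} and Girsanov's theorem hold under $P^a$ with the same constants. We apply the latter, with $Z$ now the density for $B$ under $P^a$, and write $\Phi=\Phi_Q^i(V)$.

For $0<\tau\le t_Q$ we have
\begin{equation}\label{conditional}
E^a[\Phi^2\,|\,\cF_{t_Q-\tau}]\le C\tau^{-1/4}A_i^2 .
\end{equation}
For $\tau\ge\ell^2$ this holds because $Y(z)$, formed from $V$, is conditionally Gaussian with variance at least $c\tau^{1/2}$. For $\tau\le\ell^2$ it follows from $\|\Pi_{\sigma(z)}g_i\|_\infty^2\le C\ell^{-1/2}A_i^2$.

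Let $\cE_s$ be a weight whose paths are stopped at time $s$, and let $\Lambda_s=(Z_s\cE_s^{2i})^{\pm1}$. Lemma \ref{Path} and the bound $\|Z_s-Z_{s'}\|_{L^q(P^a)}\le C_q|s-s'|^{1/2}$ give $E^a|\Lambda_s-\Lambda_{s'}|\le C|s-s'|^{1/2}$. We telescope along $s_n=(1-2^{-n})t_Q$ and use (\ref{conditional}):
$$E^a[\Lambda_{t_Q}\Phi^2]\le E^a\Phi^2+\sum_{n\ge0}E^a\big[|\Lambda_{s_{n+1}}-\Lambda_{s_n}|\,E^a[\Phi^2|\cF_{s_{n+1}}]\big]\le CA_i^2 .$$
By (\ref{FK}), $v(z_Q)$ is an average of weights when it is formed from $V$. Jensen's inequality gives
$$E^a\big[(Z_{t_Q}v(z_Q)^{2i})^{\pm1}\Phi^2\big]\le CA_i^2 .$$
The plus sign yields $H_Q^i\le CA_i$.

The Girsanov transformation moves $\xi$ by at most $R-1$. Therefore
$$E^a[1_{|\xi-a|\le1}Z_{t_Q}v(z_Q)^{2i}\Phi^2]\le C(H_Q^i)^2.$$
The minus sign and the Cauchy--Schwarz inequality now give
\begin{equation}\label{CS}
E^a[1_{|\xi-a|\le1}\Phi^2]\le CA_iH_Q^i .
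\end{equation}

To bound the left side from below, note that $\Phi=E^a[\int\psi_Qg_i(V)dz\,|\,\cF_{t_Q}]$. The increment $V(z)-V(z_Q)$ is independent of $\xi$. Its mean, its variance and its covariance with $V(z_Q)$ are all $O(\ell)$. This follows from (\ref{increments}) and polarization, as the mean and variance of $V$ are smooth on $\cO'$. Also, $V(z_Q)-\xi$ has variance at least $c$. Gaussian regression shows that on $\{|\xi-a|\le1,\ |V(z_Q)-a|\le3\}$,
$$E^a[\Phi\,|\,\xi,V(z_Q)]=(\varrho*g_i)(V(z_Q))+O(\ell\|g_i'\|_\infty).$$
Here $\varrho$ is a deterministic mixture of centered Gaussian laws with variances at most $C\ell$.

The joint density of $(\xi,V(z_Q))$ under $P^a$ is at least $c$ on this set. Since $g_i$ is supported in $[a-2,a+2]$, the $L^2$ norm of $\varrho*g_i$ outside $[a-3,a+3]$ is at most $C\ell\|g_i\|_\infty$. Finally, $\hat\varrho\ge c$ on $[-2\lambda,2\lambda]$. By Plancherel's theorem and Jensen's inequality,
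$$\lambda^{i+1}\|\Delta_N(\chi_aB)\|_{L^2}\le C\|\varrho*g_i\|_{L^2}\le CE^a[1_{|\xi-a|\le1}\Phi^2]^{1/2}+K(a)\ell\mu^2\Theta_i .$$
Together with (\ref{CS}) and (\ref{errors}) this proves (\ref{twosided}).

\medskip\noindent\emph{Step 4. Conclusion.}
Define
\begin{gather*}
\tilde\beta_j=\|\Delta_j(\chi_ab)\|_{L^2},\qquad e_N=\sum_j\min\{2^{(j-N)(m+1)},2^{N-j}\}\tilde\beta_j,\\
\Xi_Q=\chi(\tfrac{\xi-a}R)\chi_a(U(z_Q)),\qquad y_i=\lambda^{-i-1}\tn{\Xi X^i}.
\end{gather*}
For every $n$ we have $\|\chi_a(b-B)\|_{H^{-n}}\le C_n\mu^{-n}$, and $\mu/\lambda\ge\lambda^{1/20}$. So $B$ may be replaced by $b$ in $A_i$ and in $\Delta_N(\chi_aB)$, with errors smaller than any power of $\lambda$. In particular $A_i\le C\lambda^{i+1}(e_N+\delta_N)$. For $0<\varepsilon<1$, (\ref{expansion}) and (\ref{twosided}) give
\begin{equation}\label{pair}
y_m\le Ce_N+\delta_N,\qquad\tilde\beta_N\le C\varepsilon e_N+C\varepsilon^{-1}(y_{m+1}+\delta_N).
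\end{equation}

We now compare $y_{m+1}$ with $y_m$. Take $\varphi\in C_c^\infty(-1,1)$ with $\hat\varphi(\theta)=1+O(|\theta|^3)$. Put $\varphi_N=\varepsilon^2\lambda\,\varphi(\varepsilon^2\lambda\,\cdot)$, where $N$ is so large that $\varepsilon^2\lambda\ge1$. With convolution in $\xi$,
$$X^{m+1}=\varphi_N'*X^m+\cT\partial_\xi^{m+1}\big(U(z_0)-\varphi_N*U(z_0)\big).$$

For the first term, let $\tau_\theta$ be translation in $\xi$. For $0<|\theta|\le1$, the variables $(\tau_\theta\Xi_Q-\Xi_Q)/\theta$ have bounded moments of all orders. Lebesgue measure is translation invariant. So the truncation remark and (\ref{expansion}) give
$$\tn{\Xi\,\tau_\theta X^m}=\tn{(\tau_{-\theta}\Xi)X^m}\le\tn{\Xi X^m}+|\theta|K(a)\lambda^{1/10}\Theta_{m+1}.$$
We integrate this against $|\varphi_N'|$, using $\int|\varphi_N'|=C\varepsilon^2\lambda$ and $\int|\theta\varphi_N'(\theta)|d\theta=C$.

For the second term only the region $|\xi-a|\le2R$ matters. There we use (\ref{Bessel}), and replace $U(z_0)$ by $\tilde F$ by means of (\ref{apriori}) and (\ref{errors}). Altogether,
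$$y_{m+1}\le C\varepsilon^2y_m+C\rho_N+\delta_N,\qquad\rho_N=\lambda^{2-m}\|\partial_\xi^{m+1}(\tilde F-\varphi_N*\tilde F)\|_{L^2(\R;L^2)} .$$
Since $0<2+\alpha-m<3$, Plancherel's theorem gives
\begin{equation}\label{rho}
\sum_N4^{N\alpha}\rho_N^2\le C_\varepsilon\|\tilde F\|^2_{H^{3+\alpha}(\R;L^2)} .
\end{equation}
Inserting the bound for $y_{m+1}$ in (\ref{pair}), we obtain
\begin{equation}\label{absorb}
\tilde\beta_N\le C\varepsilon e_N+C_\varepsilon(\rho_N+\delta_N).
\end{equation}
After enlarging $C_\varepsilon$, this also holds for the finitely many small $N$.

Consider $\ell^2$ with the weights $2^{\alpha\min\{N,n\}}$. The sequence $\tilde\beta$ belongs to this space because $\chi_ab\in L^2$. Since $m+1>\alpha$, the map $\tilde\beta\mapsto e$ is bounded on it, uniformly in $n$. So for a small $\varepsilon$, independent of $n$ and $a$, the first term on the right of (\ref{absorb}) can be absorbed. We let $n\to\infty$ and use (\ref{rho}) and (\ref{Ftilde}).
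\end{proof}

\section{The exact Malliavin regularity when the drift is bounded}\label{MainSection}

The two propositions combine to give the main theorem.

\begin{thm}\label{Main}
Let $b$ be bounded and measurable, and let $u$ solve (\ref{SPDE}).
\begin{enumerate}
\item[(i)] For every $1<p<\infty$ we have $u(t,x)\in\D^{3,p}$, and
$$\sup_{(t,x)\in\cO}\|u(t,x)\|_{3,p}\le C(p,T,\|b\|_\infty,\|u_0\|_\infty).$$
\item[(ii)] Let $\alpha\ge0$, $t\in(0,T]$ and $x\in[0,1]$. Then
$$u(t,x)\in\bigcap_{1<p<\infty}\D^{3+\alpha,p}\quad\Longleftrightarrow\quad e^{-\varepsilon y^2}b\in H^\alpha(\R)\ \text{ for every }\varepsilon>0 .$$
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{Sufficient} gives (i), since $\HH^0=L^\infty(\R)$. It also gives the implication from right to left in (ii).

The converse is trivial for $\alpha=0$. By induction in steps of $\frac1{100}$ we may assume $b\in\HH^{\alpha'}$, where $\alpha'=\max\{\alpha-\frac1{100},0\}$. Proposition \ref{Necessary} then applies with arbitrarily large $p$. So $a\mapsto\|\chi_ab\|_{H^\alpha}$ is moderate, which means that $b\in\HH^\alpha$.
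\end{proof}

For a single exponent $p$ we obtain the following.

\begin{cor}
Let $b$ be bounded and measurable, $t\in(0,T]$ and $x\in[0,1]$.
\begin{enumerate}
\item[(i)] If $u(t,x)\in\D^{s,p}$ for some $s>3$ and $p>1$, then $b\in H^\alpha_{\rm loc}(\R)$ for some $\alpha>0$.
\item[(ii)] Suppose that $b$ is periodic, or that outside a compact interval it is smooth with bounded derivatives. Let $\alpha\ge0$ and $2\le p<\infty$. Then $u(t,x)\in\D^{3+\alpha,p}$ if and only if $b\in H^\alpha_{\rm loc}(\R)$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Interpolation with Theorem \ref{Main}(i) gives $u(t,x)\in\D^{3+\alpha,2}$ for some $\alpha\in(0,\frac1{100}]$. Apply Proposition \ref{Necessary} with $\alpha'=0$.

(ii) For these drifts, membership in $H^\alpha_{\rm loc}(\R)$ and in $\HH^\alpha$ are equivalent. So the induction in the proof of Theorem \ref{Main} needs only one value of $p$.
\end{proof}

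By (i), the continuous drift $b(y)=\sum_{j\ge1}j^{-2}\cos(2^jy)$ gives a solution that lies in no $\D^{s,p}$ with $s>3$. By (ii), for $b=\operatorname{sign}$ and $p\ge2$ we have $u(t,x)\in\D^{s,p}$ exactly when $s<7/2$.

\section{Appendix}

We prove Lemma \ref{Integral}. Call the vertices $1,\dots,p$ \emph{marked}. For an unmarked vertex $l$, let $\tau_l$ be the distance from $t_l$ to $\{0\}\cup\{t_i:1\le i\le n,\ i\ne l\}$. Then $r_l^{-1/2}\le C\tau_l^{-1/4}$.

We first show that for fixed marked times and any bounded intervals $J_l$,
\begin{equation}\label{times}
\int_{\prod_{l>p}J_l}\ \prod_{l>p}\tau_l^{-1/4}\,dt_{p+1}\cdots dt_n\le C\prod_{l>p}|J_l|^{3/4}.
\end{equation}
Put $a_l=(1+|J_l|/\tau_l)^{1/4}$. It suffices to bound the average of $\prod a_l$ by a constant. Choose $l$ with the longest interval and delete the point $t_l$. For almost all configurations this changes $\tau_{l'}$ for at most two indices $l'$. For these, $\tau_{l'}=|t_{l'}-t_l|\ge\tau_l$, so $a_{l'}\le a_l$. Hence the product is at most $a_l^3$ times the corresponding product for the remaining points. The average of $a_l^3$ over $t_l\in J_l$ is bounded because $3/4<1$. Induction proves (\ref{times}).

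Now put $\vartheta(z)=2\ell^{3/2}+\omega(\sqrt t)\le3$. For marked $i$,
$$\omega(r_i)+\ell^{3/2}\le\vartheta(z_i)+\sum_{l\ne i}\omega(d(z_i,z_l)).$$
Expand the product over $i\le p$ and fix one term. Join $i$ to $l$ if the factor $\omega(d(z_i,z_l))$ was chosen. This defines a graph with at most $p$ edges, unrelated to the forest. Its components that contain a marked vertex are of three kinds.
\begin{enumerate}
\item[(a)] A single marked vertex $i$, with the factor $\vartheta(z_i)$.
\item[(b)] One marked vertex $i$ and one unmarked vertex $l$. The factor is at most $\omega(|t_i-t_l|^{1/2})$.
\item[(c)] A component with $q\ge2$ marked vertices. Fix one of them, $o$. The longest edge is at least $1/p$ times the diameter of the component. So the product of its factors is at most $C\prod_i\omega_0(d(z_i,z_o))$, where $i$ runs over its other marked vertices and $\omega_0(r)=\min\{1,\ell/r\}^4$.
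\end{enumerate}

After these bounds, the unmarked space variables occur only in the heat kernels. Integrating them by the Chapman--Kolmogorov equation leaves at most $\prod_{i\le p}G(z_0,z_i)$. Next we integrate the unmarked times. In case (b) we use
$$\omega(|t_i-t_l|^{1/2})\le C\sum_{k\ge0}2^{-kL}1_{|t_i-t_l|\le4^k\ell^2},$$
and for all other unmarked vertices we take $J_l=[0,T]$. By (\ref{times}), each component of kind (b) gives a factor $C\ell^{3/2}$.

The remaining integral over the marked points is a product over the components. Put $\Phi=G(z_0,\cdot)\phi$, so that $\|\Phi\|_{L^2(\cO)}\le[\phi]$. A component of kind (b) contributes $C\ell^{3/2}\int\Phi\le C\ell^{3/2}[\phi]$. The same bound holds for kind (a), since
$$\int_\cO\Phi(z)\,\omega(\sqrt t)\,dz\le[\phi]\Big(\int_0^Tt^{1/2}\omega(\sqrt t)^2dt\Big)^{1/2}\le C\ell^{3/2}[\phi].$$

For kind (c), regard $\omega_0(d(\cdot,0))$ as a convolution kernel $w$ on $\R^2$. Then $\|w\|_{L^1}\le C\ell^3$ and $\|w\|_{L^2}\le C\ell^{3/2}$. The component contributes at most a constant times
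$$\int\Phi\,(w*\Phi)^{q-1}\le\|\Phi\|_{L^2}\|w*\Phi\|_{L^2}\|w*\Phi\|_\infty^{q-2}\le C\ell^{3q/2}[\phi]^q .$$
In all three cases each marked vertex contributes $C\ell^{3/2}[\phi]=C\lambda^{-3}[\phi]$. This proves the lemma. \qed

\end{document}
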